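\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{hyperref}

\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue,urlcolor=darkblue}
\newcommand\defn[1]{\emph{\textcolor{darkblue}{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}
\newcommand{\bmu}{\bar\mu}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title[Finiteness of stretched Kostka polynomials]{An elementary proof of finiteness\\ for stretched Kostka polynomials}
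\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Garber, Pak and Slonim recently showed that only finitely many of the polynomials $f_{\la,\mu}(N):=K_{N\la,N\mu}$ take a prescribed value $k$ at $N=1$, and found all of them for $k=3$. Both statements had been conjectured by King, Tollu and Toumazet. We give short elementary proofs. The only facts about Kostka numbers that we assume are the branching rule and the dominance criterion for positivity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

The \defn{Kostka number} $K_{\la,\mu}$ is the number of semistandard Young tableaux with shape $\la$ and content $\mu$, see e.g.\ \cite{Ful97}. By a theorem of Kirillov and Reshetikhin \cite{KR88}, the function
\[
f_{\la,\mu}(N)\,:=\,K_{N\la,\,N\mu}\qquad (N\ge 1)
\]
is a polynomial, known as the \defn{stretched Kostka polynomial}. King, Tollu and Toumazet \cite[Conj.~3.3]{KTT04} predicted that its first value determines it up to finitely many choices, and listed the choices when this value is at most three. Garber, Pak and Slonim confirmed these predictions in the next two theorems.

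\begin{thm}[{\cite[Thm.~1.1]{GPS26}}]\label{t:finite}
For every integer $k\ge 0$, the set
\[
P_k\,:=\,\bigl\{\,f_{\la,\mu}\ :\ \la,\mu \text{ are partitions with } K_{\la,\mu}=k\,\bigr\}
\]
is finite.
\end{thm}

\begin{thm}[{\cite[Thm.~1.2]{GPS26}}]\label{t:k3}
If $K_{\la,\mu}=3$, then $f_{\la,\mu}(N)$ is either $2N+1$ or $\binom{N+2}{2}$.
\end{thm}

The purpose of this note is to prove both theorems from first principles. We do not even use polynomiality: throughout, $f_{\la,\mu}$ is simply a function on the positive integers.

\subsection{Prior work and related results}

The sets $P_0$, $P_1$ and $P_2$ were known before \cite{GPS26}, in the wider setting of Littlewood--Richardson (LR) coefficients \cite{KT99,KTW04,Ike16}. Berenstein and Zelevinsky \cite{BZ90} factored Kostka numbers over \emph{primitive pairs} and determined when $K_{\la,\mu}=1$; see \cite{JV17} for a tableau proof. Prasad \cite{Pra26} proved Theorem~\ref{t:k3} for rectangular $\la$, by means of lower bounds on Kostka numbers of such shapes.

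To our knowledge, the proof of Theorem~\ref{t:finite} in \cite{GPS26} is the only one so far. It has two stages. The first bounds the number of parts in terms of $k$. It combines the primitive factorization with Fulton's conjecture, with McAllister's formula for $\deg f_{\la,\mu}$ \cite{McA08}, and with $h^\ast$-positivity, which in turn rests on the commutative algebra of weight rings \cite{HM11}. The second stage is a finiteness lemma for polytopes with fixed normals. It is proved by passing to reduced polytopes, inducting on the dimension, and applying Minkowski's uniqueness theorem.

We keep this two-stage plan. Of the tools just listed we need only the factorization, which we reprove.

\subsection{Proof outline}

Write $\la$ and $\mu$ as vectors of a common length $\ell$, with zeros allowed. We call the pair $(\la,\mu)$ \defn{essential} if
\[
\la_1+\dots+\la_j\,>\,\mu_1+\dots+\mu_j\quad\text{for all }1\le j<\ell,
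\]
the two vectors have the same sum, and $\la$ has at least three distinct entries. Every nonzero $f_{\la,\mu}$ is easily seen to be a product of functions coming from essential pairs (Lemma~\ref{l:factor}). The first stage then becomes the following inequality.

\begin{lemma}[{\rm Length Lemma}]\label{l:length}
An essential pair of length $\ell$ satisfies $K_{\la,\mu}\ge \ell-1$.
\end{lemma}

This bound can also be extracted from the degree formula and $h^\ast$-positivity, as in \cite[\S6]{GPS26}. The new point is that it has a direct inductive proof. We exhibit two positive terms in the branching rule and check that one of them is again essential. The first term comes from the familiar greedy removal of a horizontal strip, cf.\ \cite[\S2.2]{JV17}, and the second differs from it by one box.

The second stage is \cite[Lemma~1.4]{GPS26}, which we prove in one paragraph.

\begin{lemma}[{\rm Finiteness Lemma}]\label{l:poly}
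Fix $A\in\Z^{n\times d}$ and $k\ge 1$. The polyhedra
\[
Q_\bb\,:=\,\{\bx\in\R^d : A\bx\le\bb\},\qquad \bb\in\Z^n,
\]
that contain at least one and at most $k$ points of $\Z^d$ form finitely many classes under integer translation.
\end{lemma}

The idea of freezing some entries of $\bb$ along an infinite family appears in the proof of \cite[Lemma~3.2]{GPS26}. We send the other entries to infinity and count the lattice points of the limit, and this alone gives the whole lemma.

\subsection{Structure of the paper}

Section~\ref{s:defns} collects the standard facts we use. The two lemmas are proved in Sections~\ref{s:poly} and~\ref{s:length}, and the two theorems in Sections~\ref{s:finite} and~\ref{s:k3}. Section~\ref{s:final} contains a few remarks.

\section{Basic definitions and notation}\label{s:defns}

\subsection{Pairs and dominance}

Let $\N=\{0,1,2,\dots\}$, and let $|\la|$ be the sum of the entries of $\la$. A \defn{pair of length $\ell\ge 1$} consists of weakly decreasing vectors $\la,\mu\in\N^\ell$ with $|\la|=|\mu|$. Appending zeros does not change $K_{\la,\mu}$, so any two partitions of equal size can be viewed as a pair. The \defn{gaps} of a pair are
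\[
g_j(\la,\mu)\,:=\,\sum_{i=1}^j(\la_i-\mu_i),\qquad 1\le j<\ell.
\]
The classical \defn{dominance criterion} (see e.g.\ \cite[\S2.2]{JV17}) states that
\begin{equation}\label{eq:dom}
K_{\la,\mu}>0\quad\Longleftrightarrow\quad\text{all gaps are nonnegative.}
\end{equation}
A pair is \defn{primitive} if all gaps are positive. For $\ell\ge2$, the first and last gaps of a primitive pair give
\begin{equation}\label{eq:ends}
\la_1\,>\,\mu_1\,\ge\,\dots\,\ge\,\mu_\ell\,>\,\la_\ell.
\end{equation}
A \defn{descent} of $\la$ is an index $i<\ell$ with $\la_i>\la_{i+1}$. Thus a pair is essential when it is primitive and $\la$ has at least two descents. In particular, essential pairs have length at least three.

\subsection{Branching and Gelfand--Tsetlin polytopes}

For $\ell\ge 2$, put $\bmu:=(\mu_1,\dots,\mu_{\ell-1})$. A vector $\nu\in\N^{\ell-1}$ \defn{interlaces} $\la$ if $\la_i\ge\nu_i\ge\la_{i+1}$ for all $i<\ell$. Erasing the letter $\ell$ from a tableau gives the \defn{branching rule}
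\begin{equation}\label{eq:branch}
K_{\la,\mu}\,=\,\sum_{\nu}K_{\nu,\bmu}\,,
\end{equation}
where $\nu$ runs over the vectors that interlace $\la$ and satisfy $|\nu|=|\bmu|$.

Iterating \eqref{eq:branch} shows that $K_{\la,\mu}$ counts the integer points of the \defn{Gelfand--Tsetlin polytope} $\GT_{\la,\mu}$. This is the set of real arrays $(x_{i,j})_{1\le i\le j\le\ell}$ with
\begin{equation}\label{eq:GT}
x_{i,\ell}=\la_i,\qquad x_{i,j+1}\ge x_{i,j}\ge x_{i+1,j+1},\qquad \sum_{i=1}^j x_{i,j}=\sum_{i=1}^j\mu_i\,.
\end{equation}
We refer to $(x_{1,j},\dots,x_{j,j})$ as \defn{row $j$}. Since $\GT_{N\la,N\mu}=N\cdot\GT_{\la,\mu}$, the value $f_{\la,\mu}(N)$ is the number of integer points in $N\cdot\GT_{\la,\mu}$.

\section{Proof of Finiteness Lemma~\ref{l:poly}}\label{s:poly}

After an integer translation we may assume that $\mathbf 0\in Q_\bb$, that is, $\bb\in\N^n$. Suppose that there is an infinite sequence $Q_1,Q_2,\dots$ of distinct polyhedra of this form, each with at most $k$ lattice points. Pass to a subsequence along which every entry of $\bb$ is either constant or tends to infinity. Let $Q\subseteq\R^d$ be the polyhedron defined by the inequalities whose right-hand side is constant. Then $Q_t\subseteq Q$ for all $t$, and
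\begin{equation}\label{eq:limit}
\text{every bounded subset of $Q$ lies in $Q_t$ for all large $t$.}
\end{equation}
Applying \eqref{eq:limit} to finite sets, we see that $Q$ has at most $k$ lattice points. Hence $Q$ is bounded. Indeed, otherwise its recession cone would be a nonzero rational cone, and so would contain an integer vector $\bz\ne\mathbf 0$, giving $\mathbf 0,\bz,2\bz,\ldots\in Q$. Applying \eqref{eq:limit} to $Q$ itself, we get $Q_t=Q$ for all large $t$, a contradiction. \qed

\section{Proof of Length Lemma~\ref{l:length}}\label{s:length}

We use induction on $\ell\ge3$. Let $(\la,\mu)$ be essential, and put $m:=\mu_\ell$.

\smallskip\noindent
\emph{Step 1: the greedy term.}
By \eqref{eq:ends}, there is an index $p<\ell$ with $\la_p\ge m>\la_{p+1}$. The vector
\[
\nu\,:=\,(\la_1,\dots,\la_{p-1},\ \la_p+\la_{p+1}-m,\ \la_{p+2},\dots,\la_\ell)
\]
interlaces $\la$ and has $|\nu|=|\bmu|$. For $1\le j\le\ell-2$, we have
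\[
g_j(\nu,\bmu)\,=\,
\begin{cases}
g_j(\la,\mu) & \text{if } j<p,\\
g_{j+1}(\la,\mu)+(\mu_{j+1}-m) & \text{if } j\ge p.
\end{cases}
\]
These numbers are positive, so $(\nu,\bmu)$ is primitive.

\smallskip\noindent
\emph{Step 2: a second term.}
Let $r<s$ be the first and the last descent of $\la$, so $r\le p\le s$. Then
\begin{equation}\label{eq:room}
\nu_r>\la_{r+1}\qquad\text{and}\qquad \nu_s<\la_s.
\end{equation}
Indeed, if $r<p$ then $\nu_r=\la_r$, and if $r=p$ then $\nu_r-\la_{r+1}=\la_1-m>0$. Likewise, if $s>p$ then $\nu_s=\la_{s+1}$, and if $s=p$ then $\la_s-\nu_s=m-\la_{p+1}>0$.

By \eqref{eq:room}, the vector $\rho:=\nu-\be_r+\be_s$ also interlaces $\la$, where $\be_i$ is the $i$-th unit vector. Replacing $\nu$ by $\rho$ lowers the gaps $g_r,\dots,g_{s-1}$ by one and preserves the others, so all gaps of $(\rho,\bmu)$ are nonnegative. By \eqref{eq:branch} and \eqref{eq:dom},
\begin{equation}\label{eq:two}
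K_{\la,\mu}\,\ge\,K_{\nu,\bmu}+K_{\rho,\bmu}\,,\qquad\text{and both terms are positive.}
\end{equation}
This settles the case $\ell=3$. For $\ell\ge4$, it suffices to show that $(\nu,\bmu)$ or $(\rho,\bmu)$ is essential, since then \eqref{eq:two} and induction give $K_{\la,\mu}\ge(\ell-2)+1$.

\smallskip\noindent
\emph{Step 3: one of the two is essential.}
By \eqref{eq:room} and interlacing, $\nu_r>\la_{r+1}\ge\nu_{r+1}$ and $\nu_{s-1}\ge\la_s>\nu_s$. So $r$ and $s-1$ are descents of $\nu$. Suppose that $(\nu,\bmu)$ is not essential. Then $\nu$ has only one descent, so $s=r+1$ and
\[
\nu=(\underbrace{u,\dots,u}_{r},\underbrace{v,\dots,v}_{c}),\qquad\text{where } u>v \text{ and } r+c=\ell-1\ge3.
\]
Applying \eqref{eq:ends} to $(\nu,\bmu)$ gives $u>\mu_i>v$ for all $i<\ell$. Therefore
\[
g_r(\nu,\bmu)\,=\,\sum_{i\le r}(u-\mu_i)\,=\,\sum_{r<i<\ell}(\mu_i-v)\,\ge\,\max\{r,c\}\,\ge\,2.
\]
This is the only gap that drops when we pass to $\rho$, so $(\rho,\bmu)$ is primitive and also satisfies \eqref{eq:ends}. Finally, $\rho$ has three distinct entries:
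\begin{align*}
\text{if } r\ge2,&\quad\text{then}\quad \rho_1=u\,>\,\rho_r=u-1\,\ge\,\mu_{\ell-1}\,>\,\rho_{\ell-1};\\
\text{if } c\ge2,&\quad\text{then}\quad \rho_1\,>\,\mu_1\,\ge\, v+1=\rho_{r+1}\,>\,v=\rho_{\ell-1}.
\end{align*}
Thus $(\rho,\bmu)$ is essential. \qed

\begin{ex}
For $\la=(2,2,1,0,0)$ and $\mu=(1,1,1,1,1)$, we have $r=2$ and $p=s=3$. The greedy vector $\nu=(2,2,0,0)$ has a single descent, so the induction continues with $\rho=(2,1,1,0)$. Here \eqref{eq:two} reads $5\ge 2+3$.
\end{ex}

\section{Proof of Theorem~\ref{t:finite}}\label{s:finite}

We first reduce to essential pairs. Case~(i) below is the factorization from \cite{BZ90}, see also \cite{KTT06}.

\begin{lemma}\label{l:factor}
If $K_{\la,\mu}>0$, then $f_{\la,\mu}$ is a product, possibly empty, of functions $f_{\alpha,\beta}$ with $(\alpha,\beta)$ essential.
\end{lemma}

\begin{proof}
We induct on the length $\ell$. For $\ell=1$ we have $f_{\la,\mu}=1$. Let $\ell\ge2$, and suppose that $(\la,\mu)$ is not essential. By \eqref{eq:dom}, one of two cases occurs.

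(i) \emph{Some gap $g_j$ is zero.} In a tableau of shape $N\la$ and content $N\mu$, the letters $1,\dots,j$ lie in the first $j$ rows, and $g_j=0$ says that they fill these rows. The first $j$ rows and the remaining rows can thus be filled independently, and
\[
f_{\la,\mu}\,=\,f_{(\la_1,\dots,\la_j),(\mu_1,\dots,\mu_j)}\cdot f_{(\la_{j+1},\dots,\la_\ell),(\mu_{j+1},\dots,\mu_\ell)}\,.
\]

(ii) \emph{The vector $\la$ has at most one descent.} Then in \eqref{eq:branch} interlacing fixes all entries of $\nu$ but at most one, and $|\nu|$ fixes the last. Since $K_{\la,\mu}>0$, the sum has exactly one term $\nu$. By the same reasoning, $N\nu$ is the only term for $(N\la,N\mu)$. Hence $f_{\la,\mu}=f_{\nu,\bmu}$.

In both cases the new pairs are shorter and have positive Kostka numbers, so the induction hypothesis applies.
\end{proof}

We now prove the theorem. If $K_{\la,\mu}=0$, then either $|\la|\ne|\mu|$ or some gap is negative. Both properties survive stretching, so $P_0=\{0\}$.

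Let $k\ge1$, and let $F_k$ be the set of functions $f_{\alpha,\beta}$ with $(\alpha,\beta)$ essential and $K_{\alpha,\beta}\le k$. By Lemma~\ref{l:length}, such a pair has $K_{\alpha,\beta}\ge2$ and length $\ell\le k+1$. Writing each equation in \eqref{eq:GT} as two inequalities, we get $\GT_{\alpha,\beta}=\{\bx:A_\ell\,\bx\le\bb\}$, where $\bb$ is an integer vector and the integer matrix $A_\ell$ depends only on $\ell$. By Lemma~\ref{l:poly}, these polytopes form finitely many classes under integer translation. Translating a polytope by an integer vector $\bz$ translates its $N$-th dilate by $N\bz$, so $f_{\alpha,\beta}$ depends only on the class. Hence $F_k$ is finite.

By Lemma~\ref{l:factor}, every $f\in P_k$ is a product of functions of essential pairs. Their values at $N=1$ are at least $2$ and multiply to $k$. So there are at most $\log_2k$ factors, and all of them lie in $F_k$. Therefore $P_k$ is finite. \qed

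\section{Proof of Theorem~\ref{t:k3}}\label{s:k3}

Since $3$ is prime, the product in Lemma~\ref{l:factor} has exactly one factor, and by Lemma~\ref{l:length} its length is at most $4$. Appending a zero if needed, we may assume that $(\la,\mu)$ has length $4$.

In this case $\GT_{\la,\mu}$ has integer vertices \cite[Prop.~2.3]{DM04}. For completeness, here is a proof by the perturbation method of that paper. Let $\bx\in\GT_{\la,\mu}$ be a nonintegral point. Its nonintegral entries lie in rows $2$ and $3$. Within each of these rows they are distinct, because neighboring entries are separated by one of the integers $\mu_1,\la_2,\la_3$. No row has exactly one of them, because the row sums are integers. In particular, at least two nonintegral values occur in $\bx$.

Assign an unknown $\delta(w)$ to each such value $w$, and replace every entry equal to $w$ by $w\pm\varepsilon\delta(w)$. For small $\varepsilon>0$ the inequalities in \eqref{eq:GT} are preserved. Keeping the sums of rows $2$ and $3$ imposes two homogeneous linear equations on $\delta$. With three or more unknowns there is a nonzero solution. With two values $w,w'$, each row contains either neither of them or both of them once, so $\delta(w)=1$, $\delta(w')=-1$ is a solution. Thus $\bx$ is the midpoint of two other points of $\GT_{\la,\mu}$, and is not a vertex.

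A lattice polytope with exactly three lattice points is a segment of lattice length $2$, or a triangle with no lattice points other than its vertices. By Pick's formula, two sides of such a triangle form a basis of the lattice in its plane. The $N$-th dilate therefore has $2N+1$ or $\binom{N+2}{2}$ lattice points, respectively. \qed

\section{Final remarks and open problems}\label{s:final}

\subsection{Sharpness}
Lemma~\ref{l:length} is an equality for $\la=(\ell-1,1,0,\dots,0)$ and $\mu=(1,\dots,1)$, for every $\ell\ge3$. The condition on descents cannot be dropped: with the same $\mu$ and $\la=(\ell,0,\dots,0)$, the pair is primitive and $K_{\la,\mu}=1$.

\subsection{Small values}
The Kostka cases of the results for $k=1$ and $k=2$ come out along the way. If $K_{\la,\mu}=1$, the product in Lemma~\ref{l:factor} is empty, so $f_{\la,\mu}=1$. If $K_{\la,\mu}=2$, the argument of Section~\ref{s:k3} gives a segment of lattice length one, so $f_{\la,\mu}(N)=N+1$. Our method does not recover $h^\ast$-positivity \cite[Lemma~1.3]{GPS26}, which it bypasses.

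\subsection{LR coefficients}
The analogue of Theorem~\ref{t:finite} for LR coefficients is listed as open in \cite{GPS26}. Lemma~\ref{l:poly} applies to hive polytopes of any fixed size. It would therefore be enough to find a class of essential triples for which Lemma~\ref{l:factor} holds, and whose LR coefficients are at least $2$ and tend to infinity with the length. Is there such a class?

\end{document}
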